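\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\hl}{\widehat{\ell}}
\newcommand{\calT}{\mathcal T}
\newcommand{\calS}{\mathcal S}
\newcommand{\calF}{\mathcal F}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Mean field theory through extinction for an interacting Brownian gas with a partially absorbing boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the encounter-based model of an absorbed Brownian gas, each of $N$ weakly interacting particles is removed when its boundary local time exceeds a random threshold with tail $\Psi$. The averaged Dean-Kawasaki equation of this gas has been closed by a mean field ansatz, which was expected to fail once few particles remain. We prove that the ansatz stays accurate up to the absorption of the last particle, for bounded measurable pair forces of any strength, in smooth bounded domains of any dimension and on the confined half-line. If $\Psi$ has an exponential tail, then the complete histories of $k$ particles are within $O(k/N)$ of independent mean field histories, and the distribution of the extinction time is within $O(N^{-1}\log N)$ of its mean field value. For a Robin boundary in a bounded domain, the $k$-particle density factorizes with relative error $O(1/N)$ at all times, up to a scalar factor that matters only at times of order $N$. This factor gives an explicit $N^{-1}\log N$ correction to the Gumbel law, so the error bound is optimal. Finally, the mean field extinction law is correct for every square integrable $\Psi$, and the tail exponent $1/2$ cannot be lowered.
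\end{abstract}

\section{Introduction}

The empirical density of a gas of over-damped Brownian particles obeys the Dean-Kawasaki (DK) equation \cite{Dean,Kawasaki}. Bressloff \cite{Bressloff} extended this equation to a partially absorbing medium, using the encounter-based description of surface reactions \cite{Grebenkov}. In units where the diffusivity and the drag coefficient equal one, the positions in a domain $\Omega$ satisfy
\begin{equation}
\label{gas}
dX_i=\Big[-\nabla V(X_i)+\frac{a_i(t)}{N}\sum_{j\neq i}a_j(t)F(X_i,X_j)\Big]dt+\sqrt2\,dW_i+{\bf n}(X_i)\,dL_i,
\quad a_i(t)=\one_{L_i(t)\leq\hl_i}.
\end{equation}
Here $V$ is an external potential, $F$ is a pair force, ${\bf n}$ is the inward normal and $L_i$ is the boundary local time. The thresholds $\hl_i$ are independent, with $\P[\hl_i>\ell]=\Psi(\ell)$, and particle $i$ is alive as long as $a_i=1$. Let $f_k(t)$ be the law of $(X_1(t),\ldots,X_k(t))$ restricted to the event that these $k$ particles are alive. The averaged DK equation couples $f_1$ to $f_2$. In Ref.~\cite{Bressloff} it is closed by the ansatz
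\begin{equation}
\label{ansatz}
f_2(t)\approx f_1(t)\otimes f_1(t),
\end{equation}
which leads to a McKean-Vlasov (MV) equation for a density $\phi_t$ of decreasing mass $\Lambda(t)$. The ansatz is not proved there, and it is argued that it must eventually fail because the population is depleted.

Several mean field limits with boundaries are known on a fixed time interval. They cover reflection \cite{Sznitman}, total absorption \cite{HL,GLT}, elastic killing \cite{HMS}, and a boundary whose reactivity responds to past reactions \cite{FS} (see also the formal theory in Ref.~\cite{Grebenkov26}). For Lipschitz forces, Ref.~\cite{GLT} gives the rate $N^{-1/2}$ in Wasserstein distance. For conservative systems, Lacker \cite{Lacker} obtained the optimal rate $k/N$ on a fixed interval, in a framework that allows path-dependent forces. Further assumptions give estimates that are uniform in time \cite{LLF,BD} or hold in R\'enyi divergence \cite{Zhang}, and higher correlations are bounded in Refs.~\cite{HCR,BD,DJ,KJ}. Time-uniform estimates are also available when killed particles are reinjected \cite{CCJS}. The closest results on rare particles are those of Kolliopoulos, Larsson and Zhang \cite{KLZ}, who show that the extreme particles at a fixed time have the same limit law as independent ones. These works do not describe the final stage of (\ref{gas}). That stage occurs at times that diverge with $N$, when $\Lambda(t)$ is of order $1/N$. The mass of $f_2$ is then of order $N^{-2}$, so even an optimal additive error $1/N$ says nothing about (\ref{ansatz}).

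In this paper we prove the ansatz with a \emph{relative} error, and we determine when it stops being valid. The model is set up in section 2. In section 3 we bound the correlation functions of all orders on an infinite time horizon, with no smallness or smoothness condition on $F$. In section 4 we deduce that, whenever $\Psi$ has an exponential tail,
\begin{equation}
\label{intro1}
\frac{\|f_k(t)-\phi_t^{\otimes k}\|}{\Lambda(t)^k}\leq \frac{Ck^2}{N}\Big(2+\log\frac1{\Lambda(t)}\Big)
\end{equation}
in total variation, as long as the right-hand side is small. We also show that the entire set of survivors approaches a set of independent particles as the gas is depleted, and that the extinction time $\calT_N$ satisfies
\begin{equation}
\label{intro2}
\sup_{t\geq0}\big|\P[\calT_N<t]-(1-\Lambda(t))^N\big|\leq \frac{C\log N}{N}.
\end{equation}

In section 5 we treat a Robin boundary at all times. Up to a relative error $O(1/N)$, the only defect of the ansatz is a scalar factor close to $\exp(k(k-1)\sigma t/N)$, with an explicit constant $\sigma$. If $\sigma\neq0$, the ansatz therefore fails at times of order $N$, whereas extinction occurs at times of order $\log N$. The same constant gives the leading term in (\ref{intro2}), and it is positive for Curie-Weiss attraction on an interval. In section 6 we turn to heavy tails. The left-hand side of (\ref{intro2}) still tends to zero if $\int\Psi^2<\infty$, but it need not do so for tails slightly heavier than $\ell^{-1/2}$. The limitations of the analysis are described in section 7.

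\section{Encounter-based model of an absorbed Brownian gas}

Throughout, $N\geq2$, the potential $V$ is smooth on $\overline\Omega$, and $F:\overline\Omega\times\overline\Omega\to\R^d$ is measurable with $|F|\leq F_*$. The initial positions have law $\phi_0$ and the thresholds take values in $[0,\infty)$. All of these variables are independent. We assume one of the following:
\begin{itemize}
\item[(A)] $\Omega\subset\R^d$ is a bounded connected domain with smooth boundary;
\item[(B)] $\Omega=(0,\infty)$, $\liminf_{x\to\infty}V'(x)>F_*$, and $\int e^{cx}\phi_0(dx)<\infty$ for some $c>0$.
\end{itemize}
The model of Ref.~\cite{Bressloff} has $d=1$ and $F(x,y)=-K'(x-y)$ for a pair potential $K$. The self-interaction omitted from (\ref{gas}) vanishes when $K$ is smooth and even. We say that $\Psi$ has an exponential tail if
\begin{equation}
\tag{E}
\Psi(\ell)\leq Ce^{-c\ell}\quad\mbox{for some }C,c>0.
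\end{equation}
This includes exponential, gamma and deterministic thresholds, as well as total absorption. From now on, $c$ and $C$ are positive constants that may change from line to line and never depend on $N$. The total variation norm of a measure is $\|\cdot\|$.

\subsection{Single Brownian particle}

The \emph{history} $\omega$ of a particle consists of its threshold, its initial position and its driving path on $[0,\infty)$. When $F=0$ the driving path is a Wiener process, and $(X,L)$ is an adapted function of $\omega$ \cite{LS}. The absorption time is $\tau=\inf\{t:L(t)>\hl\}$, so that $a(t)=\one_{\tau\geq t}$. It is convenient to let an absorbed particle continue to diffuse without interacting, as in (\ref{gas}). Any bounded adapted force can be added by Girsanov's theorem, which determines a unique law on histories.

The mean field law $P$ is the law under which
\begin{equation}
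\label{MV}
dX=[-\nabla V(X)+a(t)\overline F_t(X)]dt+\sqrt2\,dW+{\bf n}(X)\,dL,\quad \overline F_t(x)=\int F(x,y)\phi_t(dy),
\end{equation}
where $W$ is a Wiener process and
\[
\phi_t(dx)=P[X(t)\in dx,\ \tau\geq t],\qquad \Lambda(t)=P[\tau\geq t].
\]
It exists and is unique by the argument of Ref.~\cite{Lacker18}. Indeed, if two flows $\phi,\widetilde\phi$ are inserted into $\overline F$, then Pinsker's inequality bounds the squared distance between the resulting flows at time $t$ by $F_*^2\int_0^t\|\phi_s-\widetilde\phi_s\|^2ds$, so Picard iteration converges. Equation (\ref{MV}) is the probabilistic form of the MV equation of Ref.~\cite{Bressloff}, where $\phi_t$ is denoted by $\phi^\Psi(\cdot,t)$.

\subsection{Interacting Brownian gas}

Let $\P_N$ be the law of the histories $(\omega_1,\ldots,\omega_N)$ under (\ref{gas}). We write $\calF_t$ for the natural filtration, with the thresholds included in $\calF_0$, and set
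\[
n(t)=\sum_ia_i(t),\qquad \calT_N=\max_i\tau_i .
\]
Our first estimate shows that no bounded force can keep many particles alive for long.

\begin{lemma}
\label{lem:surv}
There is a positive nonincreasing function $\Lambda_*(t)\leq\min\{1,\Psi(ct)+Ce^{-ct}\}$ with the following property. If the interaction terms in (\ref{gas}) are replaced by arbitrary adapted forces of size at most $F_*$, then for every set of labels $S$ and all times $t_i$,
\begin{equation}
\label{joint}
\P[\tau_i\geq t_i\mbox{ for all }i\in S]\leq\prod_{i\in S}\Lambda_*(t_i).
\end{equation}
In particular $\Lambda\leq\Lambda_*$. Under {\rm(E)} there is $\alpha>0$ such that $\exp(\alpha\sum_{i\in S}\tau_i)$ has mean at most $C^{|S|}$.
\end{lemma}

\begin{proof}
In appendix A we construct a function $U\geq0$ and constants $c_0,\theta>0$ such that $C_0=\int e^Ud\phi_0<\infty$ and
\begin{equation}
\label{lyap}
\Delta U+|\nabla U|^2-\nabla V\cdot\nabla U+F_*|\nabla U|\leq-c_0\ \mbox{ in }\Omega,\qquad {\bf n}\cdot\nabla U\leq\theta\ \mbox{ on }\partial\Omega .
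\end{equation}
Put $Y_i(t)=\exp(U(X_i(t))-\theta L_i(t)+c_0t)$. Since the noises are independent, It\^o's formula shows that $\prod_{i\in S'}Y_i(t\wedge t_i)$ is a supermartingale for each $S'\subset S$. On $\{\tau_i\geq t_i\}$ we have $Y_i(t_i)\geq e^{c_0t_i-\theta\hl_i}$. We condition on the thresholds, apply Markov's inequality and choose the best $S'$. This bounds the conditional probability in (\ref{joint}) by $\prod_{i\in S}\min\{1,C_0e^{\theta\hl_i-c_0t_i}\}$. Let $\Lambda_*(t)$ be the mean of $\min\{1,C_0e^{\theta\hl-c_0t}\}$. Then (\ref{joint}) holds, and $\Lambda_*(t)\leq\Psi(c_0t/2\theta)+C_0e^{-c_0t/2}$. For the last claim, write $e^{\alpha\tau_i}=1+\int_0^\infty\alpha e^{\alpha t}\one_{\tau_i\geq t}\,dt$ and expand the product.
\end{proof}

\section{Correlation functions on an infinite time horizon}

From here on, $\E$ and $\|\cdot\|_q$ denote expectation and the $L^q$ norm under the product law $P^{\otimes N}$, and $W_i$ are the Wiener processes of (\ref{MV}). We first fix a horizon $T<\infty$ and write $|g|_T^2=\int_0^T|g(t)|^2dt$. \emph{For arbitrary $\Psi$, the constants of this section are uniform for $T$ in bounded intervals. Under {\rm(E)} they do not depend on $T$.}

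\subsection{Girsanov density}

Define
\begin{equation}
\label{g}
g_{ij}(t)=\frac{a_i(t)}{\sqrt2}\big[\one_{i\neq j}a_j(t)F(X_i,X_j)-\overline F_t(X_i)\big],\qquad |g_{ij}|\leq F_*a_i(\one_{i\neq j}a_j+\Lambda).
\end{equation}
Given $\omega_i$, the processes $g_{ij}$, $j\neq i$, are independent and centered. For $I\subset\{1,\ldots,N\}$ set
\[
\beta_i^I=\frac1N\sum_{j\in I}g_{ij},\qquad
Z^I_T=\exp\sum_{i\in I}\Big(\int_0^T\beta^I_i\cdot dW_i-\frac12|\beta_i^I|_T^2\Big),\qquad \Q^I_T=Z_T^IP^{\otimes N}.
\]
Under $\Q_T^I$, the interaction force on $i\in I$ before time $T$ is
\[
a_i\Big[\frac1N\sum_{j\in I\setminus\{i\}}a_jF(X_i,X_j)+\Big(1-\frac{|I|}{N}\Big)\overline F_t(X_i)\Big].
\]
This has size at most $F_*$, so Lemma \ref{lem:surv} applies. We omit $I$ when it contains all labels. Thus $\Q_T=\P_N$ on $\calF_T$.

We use two elementary inequalities repeatedly. First, let $M$ be the terminal value of a real continuous martingale started at zero, and let $Y$ be a random variable with values in $[-\infty,\infty)$. Since $e^{2M-2\langle M\rangle}$ has mean at most one, the Cauchy-Schwarz inequality gives, on any probability space,
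\begin{equation}
\label{CS}
\E\, e^{M+Y}\leq\big(\E\, e^{2\langle M\rangle+2Y}\big)^{1/2}.
\end{equation}
Second, if $S$ has at most $n$ elements, then convexity gives
\begin{equation}
\label{convex}
\exp\sum_{i\in S}x_i\leq1+\frac1n\sum_{i\in S}e^{nx_i}.
\end{equation}

\begin{lemma}
\label{lem:iid}
For every $i$, every set $J$ of at most $n$ labels, $n\geq1$, and all complex $\theta_j$ with $|\theta_j|\leq1$,
\[
\E\Big[\exp\Big(\frac cn\Big|\sum_{j\in J}\theta_jg_{ij}\Big|_T^2\Big)\,\Big|\,\omega_i\Big]\leq2 .
\]
If the norm is taken over an interval $[s,t]$, the same bound holds with $c/(t-s)$ in place of $c$.
\end{lemma}

\begin{proof}
For independent centered vectors $\xi_j$ in a separable Hilbert space and $r\geq0$, the inequality of Pinelis and Sakhanenko \cite{PS} states that
\[
\E\cosh\Big(r\Big|\sum_j\xi_j\Big|\Big)\leq\prod_j\E\big[e^{r|\xi_j|}-r|\xi_j|\big].
\]
Apply it, given $\omega_i$, to $\xi_j=\theta_jg_{ij}$ with $j\neq i$. We always have $|\xi_j|_T^2\leq4F_*^2T$. Under (E) we have $|\xi_j|_T^2\leq C(1+\tau_j)$, and $\tau_j$ has an exponential moment. In either case each factor is at most $e^{Cr^2}$. The norm of the sum therefore exceeds $x$ with probability at most $2e^{-cx^2/n}$. Since also $|g_{ii}|_T\leq C$, the first claim follows. On $[s,t]$ all the norms are at most $2F_*\sqrt{t-s}$, which gives the second.
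\end{proof}

\begin{lemma}
\label{lem:Z}
There is $\epsilon>0$ such that $\E[(Z_T^I)^{1+\epsilon}]\leq C$ for all $I$. Consequently, with $\vartheta=\epsilon/(1+\epsilon)$,
\begin{equation}
\label{transfer}
\E[Z_T^IY^\vartheta]\leq C(\E Y)^\vartheta\quad\mbox{for all }Y\geq0.
\end{equation}
\end{lemma}

\begin{proof}
We drop $I$ from the notation and put $\Gamma_{s,t}=\sum_{i\in I}\int_s^t|\beta_i|^2$. Let $G\in\calF_s$ and $\epsilon'=\epsilon/(2+\epsilon)$. The ratio $Z_t/Z_s$ has conditional mean one. Jensen's inequality, H\"older's inequality and (\ref{CS}) therefore give
\begin{align}
\E[\one_GZ_t^{1+\epsilon'}]&\leq\E\Big[Z_s^{1+\epsilon'}\big(\one_G\E[(Z_t/Z_s)^2\mid\calF_s]\big)^{\epsilon'}\Big]\nonumber\\
&\leq\big(\E Z_s^{1+\epsilon}\big)^{1-\epsilon'}\big(\E[\one_Ge^{6\Gamma_{s,t}}]\big)^{\epsilon'/2}.
\label{step}
\end{align}
By (\ref{convex}) with $n=N$ and Lemma \ref{lem:iid}, we have $\E e^{6\Gamma_{s,t}}\leq3$ when $t-s\leq c/6$. Finitely many applications of (\ref{step}) prove the lemma on any bounded interval. (Short time steps are used in a similar way in Ref.~\cite{Jabir}.)

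Under (E), absorption allows us to cover all later times in a single step. Let $\eta=c/6$, with $c$ from Lemma \ref{lem:iid}. Choose $T_0$ such that $2\Lambda_*(T_0)^\eta\leq e^{-1}$, and let $G=\{n(T_0)\leq\eta N\}$ and $T>T_0$. On $G$ at most $\eta N$ particles contribute to $\Gamma_{T_0,T}$. Hence (\ref{convex}) with $n=\eta N$ gives $\E[\one_Ge^{6\Gamma_{T_0,T}}]\leq1+2/\eta$, and (\ref{step}) controls $Z_T$ on $G$.

For the complement, (\ref{joint}) gives $\Q_T[G^c]\leq2^N\Lambda_*(T_0)^{\eta N}\leq e^{-N}$. Under $\Q_T$, the variable $\log Z_T-\Gamma_{0,T}/2$ is the terminal value of a martingale with quadratic variation $\Gamma_{0,T}\leq4F_*^2\sum_i\tau_i$. By (\ref{CS}), Lemma \ref{lem:surv} and Jensen's inequality,
\[
\E^{\Q_T}Z_T^r\leq\big(\E^{\Q_T}e^{(2r^2+r)\Gamma_{0,T}}\big)^{1/2}\leq e^N
\]
for a small fixed $r>0$. The Cauchy-Schwarz inequality now gives $\E[\one_{G^c}Z_T^{1+r/2}]\leq1$. Finally, (\ref{transfer}) is H\"older's inequality.
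\end{proof}

\subsection{Correlations of all orders}

Let $\E_i$ denote integration over $\omega_i$ with respect to $P$. The Hoeffding components of $Z_T$ are $z_0=1$ and
\[
z_m(\omega_1,\ldots,\omega_m)=\prod_{i\leq m}(1-\E_i)\;\E[Z_T\mid\omega_1,\ldots,\omega_m].
\]
They are path space versions of the linear correlation functions of Refs.~\cite{DJ,KJ}. Each $z_m$ is symmetric and has mean zero in every argument. Writing $\omega_S=(\omega_i)_{i\in S}$, we have the orthogonal expansion
\begin{equation}
\label{hoeff}
\E[Z_T\mid\omega_1,\ldots,\omega_k]=\sum_{S\subset\{1,\ldots,k\}}z_{|S|}(\omega_S).
\end{equation}

\begin{proposition}
\label{prop:z}
If $q\geq2$, $m\geq1$ and $qm\leq cN$, then
\begin{equation}
\label{zm}
\|z_m\|_q\leq\Big(\frac{Cqm}{N}\Big)^{m/2},\qquad\|z_1\|_q\leq\frac{Cq}{N}.
\end{equation}
\end{proposition}

The dependence on $q$ is what gives access to rare events. In the proof we detach $m$ tagged particles from the rest of the gas, as in the partial Girsanov transforms of Refs.~\cite{JTT,GLT}. We then reattach them with complex coupling constants, a device borrowed from cluster expansions \cite{GJ}.

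\begin{proof}
We prove (\ref{zm}) for the components $z_m^I$ of every $Z_T^I$ with $I\supset\{1,\ldots,m\}$. We may assume that $q$ is an integer. Call $1,\ldots,m$ the tagged particles and $J=I\setminus\{1,\ldots,m\}$ the bath.

\emph{Step 1: complex couplings.} For $s\in\mathbb C^m$, put $s_j=1$ for $j\in J$ and $\beta_i^s=N^{-1}\sum_{j\in I}s_is_jg_{ij}$. Using the bilinear dot product, define
\[
Z(s)=\exp\sum_{i\in I}\Big(\int_0^T\beta_i^s\cdot dW_i-\frac12\int_0^T\beta^s_i\cdot\beta^s_i\,dt\Big),\qquad Y(s)=\E[Z(s)\mid\omega_1,\ldots,\omega_m].
\]
The $g_{ij}$ are bounded and $T<\infty$, so $Y$ is an entire function with values in $L^q$. If $s_i=0$, then $Y(s)$ does not depend on $\omega_i$. Hence
\[
z_m^I=\prod_{i\leq m}(1-\E_i)\sum_{s\in\{0,1\}^m}(-1)^{m-s_1-\cdots-s_m}Y(s).
\]
In each variable we apply Cauchy's formula $f(1)-f(0)=\frac1{2\pi \mathrm i}\oint\frac{f(s)\,ds}{s(s-1)}$ on a circle of radius $r\geq2$. This gives
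\begin{equation}
\label{cauchy}
\|z_m^I\|_q\leq(4/r)^m\sup_{|s_1|=\cdots=|s_m|=r}\|Y(s)\|_q.
\end{equation}
We take $r^2=\eta N/(qm)$, with a small constant $\eta\in(0,1)$. The first bound in (\ref{zm}) will follow once we show that the supremum is at most $C$.

\emph{Step 2: replicas.} Under $\Q_T^J$ the tagged histories have law $P^{\otimes m}$ and are independent of the bath, and $dW_j^J=dW_j-\beta_j^Jdt$ defines Wiener processes for $j\in J$. Expanding the exponent gives $Z(s)=Z_T^J\exp(M-\frac12\langle M,M\rangle)$, where
\[
M=\sum_{j\in J}\int_0^T\zeta_j\cdot dW_j^J+\sum_{i\leq m}\int_0^T\beta_i^s\cdot dW_i,\qquad\zeta_j=\frac1N\sum_{i\leq m}s_ig_{ji}.
\]
Take one copy of the tagged particles and $q$ independent copies of the bath, each distributed as under $\Q_T^J$. Label these copies by $l=1,\ldots,q$, and let $\widehat\E$ be the joint expectation. Then
\[
\E|Y(s)|^q\leq\widehat\E\prod_{l}\Big|\exp\Big(M^l-\frac12\langle M^l,M^l\rangle\Big)\Big|.
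\]
Different copies share only the noises $W_1,\ldots,W_m$. Therefore both $\langle\sum_l\mathrm{Re}\,M^l\rangle$ and $\sum_l|\langle M^l,M^l\rangle|$ are bounded by
\[
\Theta=\sum_l\Big(\sum_{j\in J}|\zeta_j^l|_T^2+q\sum_{i\leq m}|\beta_i^{s,l}|_T^2\Big),
\]
and (\ref{CS}) yields $\E|Y(s)|^q\leq(\widehat\E e^{3\Theta})^{1/2}$.

Write $s_i=r\theta_i$ for $i\leq m$, and introduce
\begin{gather*}
\Xi_1=\frac1{Nm}\sum_{j\in J}\Big|\sum_{i\leq m}\theta_ig_{ji}\Big|_T^2,\qquad
\Xi_2=\frac1{Nm}\sum_{i\leq m}\Big|\sum_{j\in J}g_{ij}\Big|_T^2,\\
\Xi_3=\frac1{m^2}\sum_{i\leq m}\Big|\sum_{j\leq m}\theta_jg_{ij}\Big|_T^2.
\end{gather*}
Our choice of $r$ gives
\[
\Theta\leq\frac\eta q\sum_l\Xi_1^l+2\eta\sum_l\Xi_2^l+2\eta^2\Xi_3.
\]
By Lemma \ref{lem:iid} and Jensen's inequality, each of $\E e^{c\Xi_1}$, $\E[e^{c\Xi_2}\mid\omega_1,\ldots,\omega_m]$ and $\E e^{c\Xi_3}$ is at most $2$. The density $Z_T^J$ depends only on the bath. By (\ref{transfer}), the same bounds therefore hold under $\Q_T^J$, with $\vartheta c$ in place of $c$ and $C$ in place of $2$. We now separate the three terms of $\Theta$ by H\"older's inequality. For the first term we use Jensen's inequality in $l$. For the second we use the independence of the copies given the tagged histories. If $18\eta\leq\vartheta c$, the result is $\widehat\E e^{3\Theta}\leq C^q$. Thus $\|Y(s)\|_q\leq C$, as required.

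\emph{Step 3: one tagged particle.} For $m=1$ we have $z_1^I=Y(1)-Y(0)$, and Cauchy's formula gives $\|z_1^I-Y'(0)\|_q\leq Cr^{-2}\leq Cq/N$. In $Y'(0)$ the integrals against $W_j^J$ have conditional mean zero, so
\[
Y'(0)=\frac{|J|}N\int_0^Tv(t)\cdot dW_1(t),\qquad v(t)=\E_j\big[z^{J}_{1,t}(\omega_j)g_{1j}(t)\big],\quad j\in J.
\]
Here $z_{1,t}^J$ is the first component of $Z_t^J$, and we have used $\E_jg_{1j}=0$. (If $J$ is empty, $Y'(0)=0$.) Let $\varepsilon(t)=\max_I\|z_{1,t}^I\|_2$, which is bounded by steps 1 and 2. By (\ref{g}), $|v(t)|\leq C\Lambda(t)^{1/2}\varepsilon(t)$. It follows that
\[
\|z_{1,T}^I\|_q\leq\frac{Cq}N+C\Big(q\int_0^T\Lambda(t)\varepsilon(t)^2dt\Big)^{1/2}.
\]
For $q=2$, Gronwall's lemma gives $\varepsilon(T)\leq C/N$. This is uniform in $T$ under (E), because $\Lambda$ is then integrable. Substituting back proves the second bound in (\ref{zm}).
\end{proof}

Under (E), Lemma \ref{lem:Z} shows that $Z_T$ converges in $L^1$ to $Z_\infty=d\P_N/dP^{\otimes N}$. By Fatou's lemma, (\ref{transfer}) and (\ref{zm}) then hold for $T=\infty$.

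\section{Mean field theory through extinction}

Let $\P_{N,k}$ be the law of $k$ complete histories in the gas. The \emph{survivor cloud} at time $t$ is the list $\{(i,\omega_i):\tau_i\geq t\}$. We write $\Delta_N(t)$ for the total variation norm of the difference between its laws under $\P_N$ and $P^{\otimes N}$.

\begin{theorem}
\label{thm:main}
Assume {\rm(E)}. Put $p=\Lambda(t)$ and $q=2+\log(1/p)$. There are positive constants $c,C,\vartheta$, independent of $N$, $k$ and $t$, such that:
\begin{itemize}
\item[(a)] $\|\P_{N,k}-P^{\otimes k}\|\leq Ck/N$ for all $k\leq N$;
\item[(b)] $\|f_k(t)-\phi_t^{\otimes k}\|\leq Ck^2q\,p^k/N$ if $k^2q\leq cN$;
\item[(c)] $\Delta_N(t)\leq Cqp$ if $q\leq cN$, and $\Delta_N(t)\leq Cqp^\vartheta$ in all cases;
\item[(d)] $\sup_{t\geq0}|\P_N[\calT_N<t]-(1-\Lambda(t))^N|\leq CN^{-1}\log N$.
\end{itemize}
\end{theorem}

\begin{proof}
We take $T=\infty$ and use $\binom km\leq(ek/m)^m$. If $p=0$, there are no survivors under either law, so we assume $p>0$.

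(a) For $k\leq cN$, equations (\ref{hoeff}) and (\ref{zm}) bound the squared distance by
\[
\sum_{m=1}^k\binom km\|z_m\|_2^2\leq\frac{Ck}{N^2}+\sum_{m\geq2}\Big(\frac{Ck}N\Big)^m\leq\frac{Ck^2}{N^2}.
\]
For larger $k$ the bound is trivial.

(b) Let $A=\{\tau\geq t\}$, $I_m=\int_{A^m}|z_m|\,dP^{\otimes m}$ and $m_0=\lfloor cN/q\rfloor$, with $c$ from Proposition \ref{prop:z}. Since $p^{-1/q}\leq e$, H\"older's inequality gives, for $1\leq m\leq m_0$,
\begin{equation}
\label{Im}
I_1\leq\frac{Cqp}N,\qquad I_m\leq p^m\Big(\frac{Cqm}N\Big)^{m/2},\qquad\int_{A^m}z_m^2\,dP^{\otimes m}\leq\Big(\frac{Cqpm}N\Big)^m.
\end{equation}
By (\ref{hoeff}),
\[
\|f_k(t)-\phi_t^{\otimes k}\|\leq\sum_{m=1}^k\binom kmp^{k-m}I_m\leq p^k\Big[\frac{Ckq}N+\sum_{m\geq2}\Big(\frac{Ck^2q}N\Big)^{m/2}\Big],
\]
which proves (b).

(c) By (\ref{transfer}), $\P_{N,j}[A^j]\leq Cp^{\vartheta j}$ for every $j$. A union bound then gives $\Delta_N(t)\leq CNp^\vartheta$, which settles the case $q>c'N$ for any fixed $c'>0$. The claim is also trivial when $p$ is bounded away from zero. We may thus assume that $p$ and $q/N$ are small. Expanding the product that defines $z_m$ gives $I_m\leq C2^mp^{\vartheta m}$. For $m>m_0$ we have $\binom Nm\leq(Cq)^m$, and so
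\begin{equation}
\label{tail}
\sum_{m>m_0}\binom Nm2^mI_m\leq C\sum_{m>m_0}(Cqp^\vartheta)^m\leq Cp^{\vartheta m_0/2}\leq Cp^2.
\end{equation}

Let $\Pi$ be the operator that leaves a function of one history unchanged on $A$ and replaces it by its conditional mean on $A^c$. The relative density of the survivor cloud is $\sum_S(\Pi^{\otimes|S|}z_{|S|})(\omega_S)$. If $u$ has mean zero, then so does $\Pi u$, and $\Pi u=-(1-p)^{-1}\int_Au\,dP$ on $A^c$. Hence $\|\Pi u\|_1\leq2\int_A|u|\,dP$ and $\|\Pi u\|_2^2\leq2\int_Au^2\,dP$. We apply these bounds one variable at a time. We use the $L^1$ bound for $m=1$ and $m>m_0$, and orthogonality in $L^2$ for the other terms. Together with (\ref{Im}) and (\ref{tail}), this gives
\[
\Delta_N(t)\leq2NI_1+\Big(\sum_{m=2}^{m_0}(Cqp)^m\Big)^{1/2}+Cp^2\leq Cqp.
\]

(d) Let $\varkappa=2/\vartheta$ and $y=Np$. If $y\geq\varkappa\log N$, then (\ref{transfer}) shows that $\{\calT_N<t\}$ has probability $O(1/N)$ under both laws. If $p\leq N^{-\varkappa}$, the same is true of its complement. In the remaining range both $y$ and $q$ are $O(\log N)$, and we may take $N$ large. Integrating (\ref{hoeff}) over $(A^c)^N$ gives
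\[
\P_N[\calT_N<t]=\sum_{m=0}^N\binom Nm(-1)^m(1-p)^{N-m}\int_{A^m}z_m\,dP^{\otimes m}.
\]
For $3\leq m\leq m_0$, the $m$th term has modulus at most $(Cy^2q/N)^{m/2}$. The later terms are covered by (\ref{tail}). Therefore
\begin{align}
\P_N[\calT_N<t]&=(1-p)^N-N(1-p)^{N-1}\int_Az_1\,dP\nonumber\\
&\quad+\binom N2(1-p)^{N-2}\int_{A^2}z_2\,dP^{\otimes2}+o(1/N),
\label{expand}
\end{align}
uniformly in this range. By (\ref{Im}), the two middle terms are $O((y+y^2)e^{-y}q/N)$, which proves (d).
\end{proof}

The empirical density itself ceases to be close to $\phi_t$ in relative terms when $N\Lambda(t)$ is of order one, because the number of survivors fluctuates. Part (c) shows that these are the fluctuations of independent particles, so they are also predicted by the MV equation.

The proof used only (\ref{transfer}), (\ref{hoeff}) and (\ref{zm}). Hence, \emph{for arbitrary $\Psi$ and $T<\infty$, Theorem \ref{thm:main} holds for all $t\geq0$ with $\Q_T$ in place of $\P_N$, and with constants depending on $T$.} In particular, (\ref{ansatz}) holds on bounded time intervals for every threshold distribution.

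\section{Robin boundary: breakdown of the ansatz}

In this section $\Omega$ is bounded and $\Psi(\ell)=e^{-\kappa\ell}$ with $\kappa>0$. Let $S_t$ be the semigroup generated by $\Delta-\nabla V\cdot\nabla$ with the boundary condition ${\bf n}\cdot\nabla u=\kappa u$. We use the following classical facts (see Ref.~\cite{Lunardi} for the gradient bound). The semigroup is compact and self-adjoint in $L^2(e^{-V}dx)$, it has a kernel that is smooth up to the boundary, and $\|\nabla S_tu\|_\infty\leq Ct^{-1/2}\|u\|_\infty$ for $t\leq1$. The principal eigenvalue $-\lambda<0$ of the generator is simple, and its eigenfunction $h$ is smooth and positive on $\overline\Omega$. We normalize $h$ so that $\pi(dx)=h^2e^{-V}dx$ is a probability measure, and define
\begin{equation}
\label{sigma}
\sigma=\iint F(x,y)\cdot\nabla\log h(x)\,\pi(dx)\,\pi(dy).
\end{equation}

\subsection{Factorization at all times}

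\begin{theorem}
\label{thm:robin}
For each $k\geq1$ and all sufficiently large $N$, there is a positive function $w_k(t)$, depending on $N$, such that for every $t\geq0$,
\begin{gather}
\big\|w_k(t)^{-1}f_k(t)-\phi_t^{\otimes k}\big\|\leq\frac{C_k}N\Lambda(t)^k,\label{rob1}\\
\Big|\log w_k(t)-\frac{k(k-1)\sigma t}N\Big|\leq C_k\Big(\frac1N+\frac{(k-1)t}{N^2}\Big).\label{rob2}
\end{gather}
\end{theorem}

Thus the one-particle density has relative error $O(1/N)$ at all times. Likewise, $k$ particles conditioned on their joint survival are always within $O(1/N)$ of independence. On the other hand, $\P_N[\tau_1,\tau_2\geq sN]/\Lambda(sN)^2\to e^{2\sigma s}$ for each $s>0$. If $\sigma\neq0$, the time scale on which (\ref{ansatz}) fails is therefore exactly $N$.

\begin{proof}
Constants may depend on $k$. Put $\calS_t=e^{k\lambda t}S_t^{\otimes k}$, $H=h^{\otimes k}$ and $\nu=(he^{-V}dx)^{\otimes k}$, so that $\calS_tH=H$ and $\langle\nu,H\rangle=1$. By the spectral gap and the smoothing bounds, there is $b\in(0,\lambda/4)$ such that, for continuous $u$,
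\begin{equation}
\label{gap}
\|\calS_tu\|_\infty+\sqrt t\,\|\nabla\calS_tu\|_\infty\leq Ce^{-2bt}\|u\|_\infty\quad\mbox{if }\langle\nu,u\rangle=0.
\end{equation}

\emph{Step 1: integral equations.} Let $\rho_t=e^{k\lambda t}f_k(t)$ and $\overline\rho_t=e^{k\lambda t}\phi_t^{\otimes k}$. Define a vector field $G$ and vector measures $J_t,\overline J_t$ on $\overline\Omega^k$ through their $i$th components
\begin{gather*}
G_i(x)=\sum_{j\leq k,\,j\neq i}F(x_i,x_j),\qquad \overline J_{t,i}(dx)=\overline F_t(x_i)\overline\rho_t(dx),\\
J_{t,i}(dx)=\Big(1-\frac kN\Big)e^{k\lambda t}\int_yF(x_i,y)f_{k+1}(t;dx,dy).
\end{gather*}
On the event that particles $1,\ldots,k$ are alive at time $s$, the forces up to that time do not depend on their thresholds. Integrating these thresholds out gives the weight $\exp(-\kappa\sum_{i\leq k}L_i(s))$ in a gas where these $k$ particles are never absorbed. We apply It\^o's formula to the product of this weight and $S^{\otimes k}_{t-s}u$. The boundary terms cancel, and we obtain
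\begin{equation}
\label{duh}
\langle\rho_t,u\rangle=\langle\rho_0,\calS_tu\rangle+\int_0^t\langle N^{-1}G\rho_s+J_s,\nabla\calS_{t-s}u\rangle\,ds.
\end{equation}
The same equation holds for $\overline\rho_t$, with $\overline J_s$ in place of $N^{-1}G\rho_s+J_s$ and with $\overline\rho_0=\rho_0$.

Let $m(t)=\langle\overline\rho_t,H\rangle$. Taking $u=H$ gives $|m'|\leq C\Lambda m$. Since $\Lambda$ is integrable, $m$ stays between positive constants and converges. Hence $ce^{-\lambda t}\leq\Lambda(t)\leq Ce^{-\lambda t}$. Using also (\ref{gap}) with the test function $u-\langle\nu,u\rangle H$, we find
\begin{equation}
\label{qsd}
\|\overline J_t\|\leq Ce^{-\lambda t},\qquad\|\overline\rho_t-m(t)\nu\|\leq Ce^{-bt}.
\end{equation}
We next claim that
\begin{equation}
\label{JJ}
\|J_t-\overline J_t\|\leq CN^{-1}e^{-\lambda t/2}\quad\mbox{for all }t\geq0.
\end{equation}
For $t\leq cN$, Theorem \ref{thm:main}(b) gives the bound $C(1+t)e^{-\lambda t}/N$. For $t>cN$, note that the density (\ref{hoeff}) of $k+1$ particles is bounded in $L^{4(k+1)}$ by (\ref{zm}). H\"older's inequality gives $\|f_{k+1}(t)\|\leq C\Lambda(t)^{k+3/4}$. Thus $\|J_t\|+\|\overline J_t\|\leq Ce^{-3\lambda t/4}$, which implies (\ref{JJ}) in this range.

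\emph{Step 2: the scalar factor.} Define $w(t)=w_k(t)=\langle\rho_t,H\rangle/m(t)$. Then $w(0)=1$, $\|\rho_t\|\leq Cw(t)$, and
\begin{equation}
\label{w}
m\,w'=N^{-1}\langle\rho_t,G\cdot\nabla H\rangle+\langle J_t-w\overline J_t,\nabla H\rangle.
\end{equation}
It follows that $|w'|\leq C/N+C(N^{-1}+e^{-\lambda t})|w-1|$, and Gronwall's lemma gives $|w-1|\leq Cte^{Ct/N}/N$. For large $N$, (\ref{qsd}) and (\ref{JJ}) now yield $\|J_t-w\overline J_t\|\leq Ce^{-\lambda t/2}/N$. Returning to (\ref{w}), we get $w'\geq-C(w+e^{-\lambda t/2})/N$, and hence $w\geq\frac12e^{-Ct/N}$. Therefore
\begin{equation}
\label{wbound}
\|J_t-w(t)\overline J_t\|\leq\frac CNw(t)e^{-\lambda t/4},\qquad|w'|\leq\frac CNw.
\end{equation}
In particular, $|w(s)/w(t)-1|\leq Ce^{b(t-s)}/N$ for $s\leq t$.

\emph{Step 3: the spatial profile.} If $\langle\nu,u\rangle=0$, we subtract the two versions of (\ref{duh}) to obtain
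\begin{align*}
\langle\rho_t-w(t)\overline\rho_t,u\rangle&=(1-w(t))\langle\rho_0,\calS_tu\rangle\\
&\quad+\int_0^t\big\langle N^{-1}G\rho_s+[J_s-w(s)\overline J_s]+[w(s)-w(t)]\overline J_s,\nabla\calS_{t-s}u\big\rangle ds.
\end{align*}
By step 2, the measure in the integrand has norm at most $Cw(t)e^{b(t-s)}/N$, and $|1-w(t)|\leq Cw(t)e^{bt}/N$. By (\ref{gap}), the right-hand side is at most $Cw(t)\|u\|_\infty/N$ in modulus. Since $\rho_t-w(t)\overline\rho_t$ annihilates $H$, this proves (\ref{rob1}).

Finally, substituting (\ref{rob1}), (\ref{qsd}) and (\ref{wbound}) into (\ref{w}) gives
\[
\frac{w'}w=\frac{\langle\nu,G\cdot\nabla H\rangle}N+O\Big(\frac{k-1}{N^2}+\frac{e^{-bt}}N\Big),
\]
where we have used $G=0$ for $k=1$. Since $\langle\nu,G\cdot\nabla H\rangle=k(k-1)\sigma$, integration proves (\ref{rob2}).
\end{proof}

\subsection{Correction to the Gumbel law}

\begin{corollary}
\label{cor}
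Let $y=N\Lambda(t)$. Uniformly in $t\geq0$,
\begin{equation}
\label{gumbel}
\P_N[\calT_N<t]=e^{-y}\Big(1+\frac{\sigma y^2}\lambda\,\frac{\log N}N\Big)+O\Big(\frac1N\Big).
\end{equation}
\end{corollary}

\begin{proof}
We have $|(1-p)^N-e^{-y}|\leq C/N$ for all $p\in[0,1]$. In the two outer ranges of the proof of Theorem \ref{thm:main}(d), $y^2e^{-y}\log N$ is bounded, so (\ref{gumbel}) is already established. In the remaining range $t=O(\log N)$, and Theorem \ref{thm:robin} gives
\begin{align*}
\int_Az_1\,dP&=\P_{N,1}[A]-p=O(p/N),\\
\int_{A^2}z_2\,dP^{\otimes2}&=\P_{N,2}[A^2]-2p\,\P_{N,1}[A]+p^2=p^2\,\frac{2\sigma t+O(1)}N.
\end{align*}
Insert these into (\ref{expand}) and use $\lambda t=\log N-\log y+O(1)$.
\end{proof}

By (\ref{qsd}), $e^{\lambda t}\Lambda(t)$ has a positive limit $\Lambda_0$. Hence $\lambda\calT_N-\log(\Lambda_0N)$ converges to a standard Gumbel variable, and (\ref{gumbel}) gives the leading effect of correlations on its distribution.

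As an example, take $\Omega=(-R,R)$, $V=0$ and the Curie-Weiss force $F(x,y)=-\chi(x-y)$ with $\chi>0$. Then $h$ is proportional to $\cos(\sqrt\lambda x)$, where $\sqrt\lambda\tan(\sqrt\lambda R)=\kappa$ and $\sqrt\lambda R<\pi/2$. Since $h$ is even, integration by parts gives
\begin{equation}
\sigma=-\chi\int_{-R}^Rxhh'\,dx=\chi\Big(\frac12-Rh(R)^2\Big).
\end{equation}
This is positive, because $h^2$ has integral one and is smallest at $\pm R$. The logarithm in Theorem \ref{thm:main}(d) therefore cannot be removed. The same holds for the logarithm in (c), by taking $y=1$, and for that in (b), by Theorem \ref{thm:robin} with $k=2$.

\section{Heavy-tailed threshold distributions}

If the reactivity of the boundary decreases with the local time, then (E) can fail. The last particles then live long enough for a force of size $1/N$ to matter. We measure the accuracy of mean field theory by
\[
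d_N=\sup_{t\geq0}\big|\P_N[\calT_N<t]-(1-\Lambda(t))^N\big|.
\]

\subsection{Square integrable tails}

\begin{theorem}
\label{thm:L2}
Suppose that $\int_0^\infty\Psi(\ell)^2d\ell<\infty$. Then the relative entropy of $\P_N$ with respect to $P^{\otimes N}$, over the infinite time horizon, is bounded in $N$. Moreover, $d_N\to0$ as $N\to\infty$, and $\sup_N\Delta_N(t)\to0$ as $t\to\infty$.
\end{theorem}

Note that the hypothesis allows thresholds with infinite mean.

\begin{proof}
We follow the relative entropy strategy of Ref.~\cite{JW}, keeping track of the number of survivors. Let $\E_N$ denote expectation under $\P_N$, and put $\Sigma_i=\sum_jg_{ij}(t)$ and $D(t)=\sum_i|\Sigma_i|^2$. The relative entropy on $\calF_t$ is
\[
\Ent(t)=\frac1{2N^2}\int_0^t\E_ND(s)\,ds.
\]
Fix $t$, and write $n=n(t)$ and $\mu=N\Lambda_*(t)$. We claim that
\begin{equation}
\label{Dbound}
\E_ND(t)\leq C\mu^2(1+\Ent(t)).
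\end{equation}
By (\ref{g}), $|\Sigma_i|\leq F_*a_i(n-1+\mu)$. By (\ref{joint}), the $j$th factorial moment of $n$ under $\P_N$ is at most $\mu^j$. If $\mu\leq1$, this already gives $\E_ND\leq C\,\E_N[n(n-1)^2+n\mu^2]\leq C\mu^2$.

Now let $\mu>1$. The factorial moments give $\E_N2^n\leq e^\mu$. On $\{n>3\mu\}$ we have $D\leq Cn^3\leq C2^{n-3\mu/2}$. Since $2^{3/2}>e$, this event contributes at most $C$ to $\E_ND$. On $\{n\leq3\mu\}$ we use (\ref{convex}):
\[
\exp\Big(\frac{cD}{\mu^2}\one_{n\leq3\mu}\Big)\leq1+\frac1{3\mu}\sum_ia_i\exp\Big(\frac{3c|\Sigma_i|^2}\mu\Big)\one_{|\Sigma_i|\leq4F_*\mu}.
\]
Under $P^{\otimes N}$ and given $\omega_i$, the vector $\Sigma_i-g_{ii}$ is a sum of independent, centered, bounded terms with total variance at most $C\mu$. Bernstein's inequality bounds the conditional probability of $|\Sigma_i|>x$ by $Ce^{-c'x^2/\mu}$ for $x\leq4F_*\mu$. Since $\E\sum_ia_i\leq\mu$, the right-hand side of the last display has mean at most $C$ when $c$ is small. The entropy inequality $\E_NY\leq\Ent(t)+\log\E e^Y$, valid for bounded $\calF_t$-measurable $Y$, now proves (\ref{Dbound}).

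Thus $\Ent'\leq C\Lambda_*^2(1+\Ent)$. The function $\Lambda_*^2$ is integrable by Lemma \ref{lem:surv}, so $\Ent(\infty)\leq C$. The relative entropy of $\P_N$ with respect to $\Q_T$ is $\Ent(\infty)-\Ent(T)$, and Pinsker's inequality gives
\[
\sup_N\|\P_N-\Q_T\|\leq\epsilon_T:=C\Big(\int_T^\infty\Lambda_*(t)^2dt\Big)^{1/2}.
\]
By the observation at the end of section 4, we have $d_N\leq C_TN^{-1}\log N+\epsilon_T$ and $\Delta_N(t)\leq C_Tqp^\vartheta+\epsilon_T$. We let $N\to\infty$ in the first bound and $t\to\infty$ in the second, and then let $T\to\infty$.
\end{proof}

\subsection{Failure beyond the exponent $1/2$}

\begin{theorem}
\label{thm:fail}
Let $\Psi_0$ be a positive function that decreases to zero and satisfies $\limsup_{\ell\to\infty}\ell\,\Psi_0(\ell)^2=\infty$. On the half-line, take $V(x)=2x$, $F\equiv-1$ and $\phi_0=\delta_0$. Then there is a threshold distribution with $\Psi\leq\Psi_0$ for which $\limsup_Nd_N\geq1/10$.
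\end{theorem}

The reason is that a lone survivor feels no interaction, whereas the MV equation still exerts a force of order $1/N$ on it.

\begin{proof}
Choose $0=\ell_0<\ell_1<\cdots$ so that the integers $N_r=\lceil1/\Psi_0(\ell_r)\rceil$, $r\geq1$, increase and
\[
\ell_r/N_r^2\to\infty,\qquad N_{r+1}/N_r\to\infty,\qquad\ell_{r-1}\leq\sqrt{\ell_r}.
\]
Let $\hl$ take values in $\{\ell_0,\ell_1,\ldots\}$, with $\P[\hl\geq\ell_r]=1/N_r$ for $r\geq1$. Then $\Psi\leq\Psi_0$.

In both the gas and the MV dynamics, a particle has drift $-2-v(s)$ with $0\leq v\leq1$. While it is alive, $v=(n-1)/N$ in the gas and $v=\Lambda$ in the MV dynamics. Let $W$ be its driving Wiener process, which is independent of the thresholds, and put $W^*(t)=\sqrt2\sup_{s\leq t}|W(s)|$. Skorokhod's formula and the reflection principle give
\begin{equation}
\label{sko}
\Big|L(t)-2t-\int_0^tv(s)\,ds\Big|\leq W^*(t),\qquad\P[W^*(t)\geq x]\leq4e^{-x^2/4t}.
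\end{equation}
We take $N=N_r$, $\ell=\ell_r$ and $t=\ell/2-\ell/(32N)$, and let $r\to\infty$.

Suppose that $\Lambda(t)>1/(4N)$. A mean field particle that is alive at time $t$ then has $2t+\int_0^tv\geq2t+t/(4N)\geq\ell+\ell/(20N)$. We separate the cases $\hl>\ell$, $\hl=\ell$ and $\hl\leq\sqrt\ell$. By (\ref{sko}),
\[
\Lambda(t)\leq\frac1{N_{r+1}}+\frac1N\P\Big[W^*(t)\geq\frac\ell{20N}\Big]+\P\big[W^*(t)\geq\ell-\sqrt\ell\,\big]=o(1/N).
\]
This is a contradiction for large $r$. Hence $\Lambda(t)\leq1/(4N)$ and $(1-\Lambda(t))^N\geq3/4$.

In the gas, the probability that exactly one threshold is at least $\ell$ tends to $e^{-1}$. On this event the other thresholds are at most $\sqrt\ell$. By (\ref{sko}), the corresponding particles are all absorbed by time $\sqrt\ell$, except with probability at most $4Ne^{-\sqrt\ell/4}=o(1)$. The remaining particle then has $L(t)\leq2t+\sqrt\ell+W^*(t)$. Since $\ell/N\gg\sqrt\ell$, this is less than $\ell$ with probability tending to one. Therefore $\P_N[\calT_N<t]\leq1-e^{-1}+o(1)$. The claim follows from $3/4-(1-e^{-1})>1/10$.
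\end{proof}

Consequently, the bound $\Psi(\ell)=O(\ell^{-\alpha})$ guarantees the mean field extinction law when $\alpha>1/2$, and does not guarantee it when $\alpha<1/2$.

\section{Summary and extensions}

We have proved the mean field closure of the generalized DK equation of Ref.~\cite{Bressloff} for bounded pair forces, and shown that depletion of the gas does not by itself destroy it. For exponential tails, the MV equation determines the law of the last survivors and of the extinction time, with the optimal error $N^{-1}\log N$. We identified two ways in which the closure does fail. Forces of size $1/N$ change the joint survival probability on the time scale $N$, and sufficiently heavy threshold tails give such forces enough time to change the extinction law. We end with three questions that our results leave open.
\medskip

\noindent{\bf (i) Unbounded forces and unconfined particles.} Curie-Weiss interactions are covered on a finite interval but not on the half-line, where Lemma \ref{lem:iid} is no longer uniform in the tagged history. We have also not treated the half-line without confinement. A free particle then has $\Lambda(t)$ of order $t^{-1/2}$, which is the borderline case for the argument of section 6.1.
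\medskip

\noindent{\bf (ii) Other threshold distributions.} The coefficient in (\ref{gumbel}) was derived only for a Robin boundary in a bounded domain. For other exponential tails we have the upper bound of Theorem \ref{thm:main}. Theorems \ref{thm:L2} and \ref{thm:fail} do not decide the case of tails that are $O(\ell^{-1/2})$ but not square integrable.
\medskip

\noindent{\bf (iii) Partially absorbing traps.} In sections 3, 4 and 6.1, the absorption mechanism enters only through Lemma \ref{lem:surv} and the fact that $\tau_i$ is a stopping time of the $i$th history. Those arguments therefore apply to the occupation time model of Ref.~\cite{Bressloff} whenever the analog of Lemma \ref{lem:surv} holds. They do not apply to a boundary that retains a memory of all the particles \cite{FS,Grebenkov26}, since the interaction then enters the absorption rule rather than the drift.

\setcounter{equation}{0}
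\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A: Construction of the Lyapunov function}

We construct $U$ satisfying (\ref{lyap}). In both cases $\nabla U$ is bounded, so we can take $\theta=1+\sup|\nabla U|$.

In case (A), choose coordinates such that $0\leq x_1\leq r$ on $\Omega$. Put $M=\sup|\nabla V|+F_*$ and
\[
U(x)=\epsilon(e^{\beta r}-e^{\beta x_1}),\qquad\beta=M+2,\qquad\epsilon=\beta^{-1}e^{-\beta r}.
\]
Then $\epsilon\beta\leq|\nabla U|\leq1$ and $\Delta U=-\beta|\nabla U|$. The left-hand side of the first inequality in (\ref{lyap}) is at most $(-\beta+1+M)|\nabla U|\leq-\epsilon\beta$.

In case (B), choose $x_0>0$ and $\eta\in(0,1]$ such that $V'-F_*\geq\eta$ on $[x_0,\infty)$. Put $M=\sup_{[0,x_0]}|V'|+F_*$ and
\[
U(0)=0,\qquad U'(x)=\epsilon\big(1+e^{\beta(x_0-x)}\big),\qquad\beta=2M+4.
\]
Here $\epsilon>0$ is so small that $U'\leq\eta/2$ everywhere and $\int e^Ud\phi_0<\infty$. The expression to be bounded is $U''+U'(U'-V'+F_*)$. For $x\geq x_0$ it is at most $-\epsilon\eta/2$. For $x\leq x_0$ we have $U''\leq-\beta U'/2$, so it is at most $(-\beta/2+1+M)U'\leq-\epsilon$.

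\end{document}
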